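\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf On Cloaking Due to Anomalous Localized Resonance in $\R^3$\\ with Fixed Constant Permittivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that quasi-static cloaking due to anomalous localized resonance (CALR) occurs in $\R^3$ for a fixed device with smooth interfaces whose permittivity takes only the values $1$ and $-1$. Two devices are given: a plasmonic ball with a core, and a homogeneous plasmonic rod with no core. In both, the resonant interface is an arbitrarily small $C^\infty$ perturbation of a convex surface of revolution. For every source, the far field stays bounded as the loss tends to zero. A dipole alongside the cylindrical part of the interface is cloaked if its distance from the axis is below a prescribed critical radius, and it does not resonate if the distance is above that radius. We also find the exact exponent of the energy blow-up.
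\end{abstract}

\section{Introduction}

We ask whether a bounded three-dimensional device made of homogeneous isotropic materials can produce cloaking due to anomalous localized resonance (CALR) in the quasi-static regime. The device occupies a bounded domain $\Omega\subset\R^3$ and has a core $\Sigma\Subset\Omega$, possibly empty. Its permittivity is
\begin{equation}\label{eq:eps}
\epsilon_\eta=\epsilon+i\eta\one_D,\qquad
\epsilon=\begin{cases}-1&\text{in }\Omega\setminus\overline\Sigma,\\ \ \ 1&\text{elsewhere},\end{cases}
\end{equation}
where $0<\eta\le1$ is the loss and $D$ is either $\Omega\setminus\overline\Sigma$ or $\R^3$. A \emph{source} is a distribution $f\in H^{-1}(\R^3)$ with compact support outside $\overline\Omega$. Let $\dot H^1$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla u\|_{L^2}$. The field $u_\eta\in\dot H^1$ and the dissipated energy are given by
\begin{equation}\label{eq:pde}
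\nabla\cdot(\epsilon_\eta\nabla u_\eta)=f\quad\text{in }\R^3,\qquad E_\eta=\frac\eta2\int_D|\nabla u_\eta|^2\,dx .
\end{equation}
Anomalous localized resonance (ALR) means that $E_\eta\to\infty$ as $\eta\to+0$. Following \cite{Ack13}, we say that CALR occurs if in addition $u_\eta$ is bounded, uniformly in $\eta$, outside some ball. Then $u_\eta/\sqrt{E_\eta}\to0$ outside that ball, which is the requirement in \cite{LLL}. We write $B_r=\{|x|<r\}$ and use cylindrical coordinates $(\varrho,\vartheta,z)$.

The resonance was discovered in \cite{NMM} and linked to cloaking in \cite{MN}. For concentric discs of radii $r_i<r_e$ in the plane, the analyses in \cite{Ack13,KLSW} give the critical radius $\sqrt{r_e^3/r_i}$; see \cite{Al} for recent planar work. In three dimensions, concentric balls with constant permittivities give no CALR \cite{Ack14}. Strictly convex interfaces regularize the lossless problem \cite{Ola,KLO,Ng16}, and Ando, Kang, Miyanishi and Nakazawa \cite{AKMN} proved that CALR does not occur on smooth strictly convex domains. Their computations for a torus suggest that non-convex surfaces behave differently. A flat piece of interface can make the field unbounded \cite{KLO}, which is less than cloaking.

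The known bounded three-dimensional cloaks give up \eqref{eq:eps}. Those in \cite{Acm13,Ng15} use anisotropic or spatially varying materials. Li, Li and Liu \cite{LLL}, whose work is our starting point, keep the materials constant in space but change them with the loss. On concentric balls they take the value $-1-1/k_0$ in the shell and its square in the core, and they obtain CALR along a sequence $k_0\to\infty$ tied to $\eta$. They also show that the resonance disappears if $k_0$ is held fixed. To our knowledge, no bounded three-dimensional example with fixed constant isotropic permittivities was known.

Our purpose is to give such examples. Fix $r_i,L>0$, $r_c>r_i+L$ and $r_*>r_i$. We construct a $C^\infty$ body of revolution $\B\Subset B_{r_c}$, diffeomorphic to a ball, whose boundary contains the cylinder $\{\varrho=r_i,\ |z|\le L\}$. It is used in one of the configurations
\[
\text{(I)}\quad \Omega=B_{r_e},\ \ \Sigma=\B,\ \text{ with any } r_e>r_c;\qquad\qquad \text{(II)}\quad \Omega=\B,\ \ \Sigma=\emptyset .
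\]
The body does not depend on $\eta$, $D$ or $f$. Theorem~\ref{thm:bounded} shows that the far field of every source is bounded, and that $E_\eta\to0$ for every source supported in $\{\varrho>r_*\}$. Theorem~\ref{thm:calr} shows that every dipole outside $\overline\Omega$ with $|z|<L$ and $\varrho=q<r_*$ is cloaked, with
\begin{equation}\label{eq:rate}
E_\eta=\eta^{-\alpha+o(1)}\quad\text{as }\eta\to+0,\qquad \alpha=\frac{\log(r_*/q)}{\log(r_*/r_i)} .
\end{equation}
Configuration (I) is the standard structure of \cite{KLSW,LLL} with a non-spherical core. Compared with \cite{LLL}, the materials are fixed, no subsequence is taken, and the critical radius can be prescribed. In exchange, the shape is specially tuned and the cloaking region does not surround the device; see Remark~\ref{rem:limits}. Configuration (II) shows that strict convexity cannot be dropped from the theorem of \cite{AKMN}.

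The proof reduces the lossless problem at angular frequency $m$ to a bounded perturbation of $-\partial_z^2-m^2g''/g$, where $\varrho=g(z)$ is the profile of $\B$. Almost the same operator governs infinitesimal bendings of surfaces of revolution, and Cohn-Vossen \cite{CV} obtained non-rigid surfaces by adjusting a non-convex belt. We adjust infinitely many shallow dents at once. They create exponentially small eigenvalues along a sequence $m_j$ with $m_{j+1}/m_j\to1$, while all other eigenvalues stay at a polynomial distance from zero.

The paper is arranged as follows. Section~2 gives the reduction, Section~3 constructs $\B$, and Section~4 proves the occurrence and nonoccurrence of CALR.

\section{Spectral perspective on ALR for bodies of revolution}

By a dilation we take $r_i=1$ in all constructions and proofs. In configuration (II) we put $r_e=r_c$. In a double sign, the upper one refers to (I). The letters $C,c$ denote positive constants, and $O(m^{-\infty})$ means $O(m^{-n})$ for every $n$. A function lies in \emph{sector} $m\in\mathbb Z$ if it has the form $\psi(\varrho,z)e^{im\vartheta}$, and we then identify it with $\psi$. Our lossless operators preserve sectors and commute with complex conjugation, so it suffices to study them for $m\ge0$.

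For two points $x,x'$ set
\[
\delta_\pm=\big((\varrho\pm\varrho')^2+(z-z')^2\big)^{1/2},\qquad \omega(x,x')=\frac{\delta_+-\delta_-}{\delta_++\delta_-}.
\]
Then $|x-x'|=\frac12(\delta_++\delta_-)|1-\omega e^{i(\vartheta-\vartheta')}|$. Writing $(1-t)^{-1/2}=\sum a_kt^k$, where $0<a_k\le1$, we obtain
\begin{equation}\label{eq:G}
G_m:=\int_0^{2\pi}\frac{e^{im(\vartheta'-\vartheta)}}{4\pi|x-x'|}\,d\vartheta'
=\frac1{\delta_++\delta_-}\sum_{k\ge0}a_ka_{k+m}\omega^{2k+m},\qquad 0\le G_m\le\frac{\omega^m}{2\delta_-}.
\end{equation}
On bounded sets $\omega\le e^{-c\delta_-}$. From $\omega+\omega^{-1}=(\varrho^2+\varrho'^2+(z-z')^2)/(\varrho\varrho')$ and $\varrho\varrho'+|zz'|\le|x||x'|$ we also get
\begin{equation}\label{eq:omega}
\omega(x,x')\le\varrho/\varrho',\qquad \omega(x,x')\le|x|/|x'| .
\end{equation}
The first inequality is strict if $\varrho>0$ and $z\ne z'$.

\subsection{The reference body and its layer potentials}

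Fix $0<s_0<\min\{1,r_c-1-L\}$ and a nondecreasing $\kappa\in C^\infty(\R)$ with $\kappa=0$ on $(-\infty,0]$, $\kappa=1$ on $[s_0,\infty)$, and
\[
\kappa(s)=s^{-8}e^{-2/\sqrt s}\qquad\text{for small }s>0 .
\]
Let $\Theta$ vanish on $[-L,L]$ and satisfy $\Theta''(z)=2\kappa(|z|-L)$. The reference body is
\[
\B_0=\{\varrho^2+\Theta(z)<1\}=\{\varrho<g_0(z)\}\Subset B_{r_c}.
\]
It is smooth and convex, cylindrical for $|z|\le L$, and spherical near its two poles. The function $Q_0=-g_0''/g_0$ is positive for $|z|>L$. Put $I=(-L-s_0,L+s_0)$.

We consider bodies $\B=\{\varrho<g(z)\}$ with $g=g_0+h$, where $h$ is supported in $[L,L+s_0/2]$, is uniformly small, and ranges over a bounded subset of $C^\infty$. \emph{All estimates in this section are uniform in $h$.} Set $\Gamma=\partial\B$ and $Q=-g''/g$. Let $\nu$ be the outer normal and $dA$ the area element, and identify $\Gamma$ with $\partial\B_0$ through $(\vartheta,z)$. Define
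\[
S\varphi(x)=\int_\Gamma\frac{\varphi(x')\,dA}{4\pi|x-x'|},\qquad
K^*\varphi(x)=\int_\Gamma\frac{(x-x')\cdot\nu(x)}{4\pi|x-x'|^3}\varphi(x')\,dA .
\]
The outer and inner normal derivatives of $S\varphi$ are $-\varphi/2-K^*\varphi$ and $\varphi/2-K^*\varphi$. The operator $S:H^s(\Gamma)\to H^{s+1}(\Gamma)$ is invertible, and $SK^*$ is symmetric by Plemelj's principle \cite{KPS}.

In (II) let $R=0$. In (I), expand $S\varphi=\sum c_k^l|x|^{-k-1}Y_k^l$ in spherical harmonics for $|x|\ge r_c$, and let
\[
R\varphi=-\sum_{k,l}2(k+1)c_k^l\,Y_k^l\cdot\begin{cases}r_e^{-2k-1}|x|^k,&|x|\le r_e,\\ |x|^{-k-1},&|x|>r_e.\end{cases}
\]
This is the reflection from the outer sphere: $U\varphi:=S\varphi+R\varphi$ satisfies the lossless transmission conditions on $\partial B_{r_e}$, and
\begin{equation}\label{eq:Uout}
U\varphi=(1+2x\cdot\nabla)S\varphi\qquad\text{for }|x|>r_e\ \text{ in (I)}.
\end{equation}
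On $\Gamma$, the operator $R$ is symmetric, and $R$ and $\partial_\nu R$ are smoothing. On sector $m$ their norms between any two Sobolev spaces are $O(e^{-cm})$. In both configurations, with $\delta_\Gamma$ the surface measure,
\begin{equation}\label{eq:N}
\nabla\cdot(\epsilon\nabla U\varphi)=\pm2(N\varphi)\,\delta_\Gamma,\qquad N:=K^*-\partial_\nu R,\qquad \|\nabla U\varphi\|_{L^2(\R^3)}\le C\|\varphi\|_{L^2(\Gamma)} .
\end{equation}

\subsection{Reduction to a Sturm--Liouville operator}

Fix a smooth, positive, rotation invariant measure on $\partial\B_0$ that equals $dz\,d\vartheta/2\pi$ for $z\in I$. Unless stated otherwise, $(\cdot,\cdot)$ and $\|\cdot\|$ in Sections 2 and 3 refer to its $L^2$ space. Fix a smooth $p(z)>0$ that equals $1$ on $I$ and $(1+g_0'^2)^{-1/2}$ near the poles. Then $\beta=p\sqrt{1+g'^2}$ is smooth and positive on $\Gamma$, and $\Lambda\psi=(1-\Delta_\Gamma)(\beta\psi)$ is an isomorphism $H^{s+2}\to H^s$. Define $H$ by
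\begin{equation}\label{eq:H}
(H\psi,\tilde\psi)=\frac4\pi\int_\Gamma N\Lambda\psi\;\overline{(S+R)\Lambda\tilde\psi}\,dA,
\qquad\text{that is,}\quad H=\frac4\pi\Lambda^*(S+R)N\Lambda .
\end{equation}
By \eqref{eq:N}, this form is a real multiple of $\int\epsilon\nabla U\Lambda\psi\cdot\overline{\nabla U\Lambda\tilde\psi}$, so $H$ is symmetric. A subscript $m$ denotes restriction to sector $m$.

\begin{prop}\label{prop:red}
We have $H=P+V$, where $V$ is a self-adjoint classical pseudodifferential operator of order $0$ and $P$ is a differential operator with
\begin{equation}\label{eq:P}
(P_m\psi,\psi)=\int p^2\big(|\psi'|^2+m^2Q|\psi|^2\big)\,dz .
\end{equation}
Each $H_m$ is self-adjoint with compact resolvent, and
\begin{equation}\label{eq:ell}
\|\psi\|_{H^2(\Gamma)}\le C\big(\|H_m\psi\|+(1+m^2)\|\psi\|\big).
\end{equation}
On each sector, $N:L^2(\Gamma)\to H^1(\Gamma)$ is Fredholm of index zero and its null vectors are smooth.
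\end{prop}

\begin{proof}
In a chart, Taylor's formula expands the kernels of $S$ and $K^*$, times the area element, into terms that are homogeneous of degree $n-1$ in $x-x'$ and have parity $(-1)^n$, $n=0,1,\dots$. Hence both are classical operators of order $-1$ (see \cite[Chapter 7]{Ta}), and the $n$th term of each symbol has parity $(-1)^n$ in $\xi$. Second order differential operators share this parity property, and composition preserves it.

The principal symbols of $S$ and $K^*$ are $1/(2|\xi|)$ and $\mathcal A(\xi,\xi)/(4|\xi|^3)$. Here $\mathcal A(\xi,\xi)=k_1\xi_2^2+k_2\xi_1^2$ in a principal frame, and $k_1,k_2$ are the principal curvatures, positive on a sphere \cite{MR}. Therefore
\[
8(1-\Delta_\Gamma)SK^*(1-\Delta_\Gamma)+\operatorname{div}_\Gamma(\mathcal A\nabla_\Gamma)
\]
has order at most one, and its symbol $a$ of order one is odd in $\xi$. The operator is symmetric, so $a$ is real. It commutes with conjugation, so $a(x,-\xi)=\overline{a(x,\xi)}$. Thus $a=0$, and the operator has order zero.

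The terms containing $R$ are smoothing, and moving $\beta$ outside the gradients changes the form by a smooth potential. So $H=P+V$, where $P$ has the form $\frac1{2\pi}\int_\Gamma\beta^2\mathcal A(\nabla_\Gamma\psi,\nabla_\Gamma\bar\psi)\,dA$. With $\gamma=\sqrt{1+g'^2}$, the azimuthal curvature is $1/(g\gamma)$, the meridian curvature is $-g''/\gamma^3$, and $dA=g\gamma\,dz\,d\vartheta$. This gives \eqref{eq:P}.

The azimuthal curvature is positive everywhere, and both curvatures are positive near the poles. Hence $P-C\partial_\vartheta^2$ is elliptic on $\Gamma$ for large $C$. On sector $m$ it equals $P_m+Cm^2$. The remaining assertions follow from elliptic theory and \eqref{eq:H}.
\end{proof}

Let $\E_m[u]=\int p^2(|u'|^2+m^2Q_0|u|^2)\,dz$ be the form \eqref{eq:P} of the reference body. Since $Q_0>0$ for $|z|>L$, for $m\ge1$ and $d>0$ we have
\begin{equation}\label{eq:E}
\|u\|^2\le C\E_m[u],\qquad \|u\one_{\{|z|>L+d\}}\|^2\le C_d\,m^{-2}\E_m[u].
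\end{equation}
Below, $X$ and $X'$ are sets of values of $z$.

\begin{prop}\label{prop:V}
For $m\ge1$ the following hold.
\begin{enumerate}
\item[(a)] $\|V_m\|\le C$, $\|\one_I(V_{m+1}-V_m)\one_I\|\le C/m$, and $\|V_m(h)-V_m(\tilde h)\|\le C\|h-\tilde h\|_{C^n}$ for a fixed $n$.
\item[(b)] If $\operatorname{dist}(X,X')\ge m^{-1/2}$, then $\|\one_XV_m\one_{X'}\|\le Ce^{-m^{1/3}}$. If $h=\tilde h$ within distance $m^{-1/2}$ of $X$, then $\|\one_X(V_m(h)-V_m(\tilde h))\one_X\|\le Ce^{-m^{1/3}}$.
\item[(c)] If $\Phi(z)$ is real with $|\Phi'|\le m^{1/4}$, then $\|e^\Phi V_me^{-\Phi}-V_m\|\le Cm^{-1/4}$.
\item[(d)] As $m\to\infty$, $\|V_mu\|\to0$ for each $u\in L^2$ supported in $[-L,L]$. Moreover $|(V_mu,u)|\le o(1)\E_m[u]$ uniformly over all $u$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) In a chart, the kernels of $S$ and $K^*$ are $|x-x'|^{-1}$ times smooth functions of $x$ and the polar coordinates of $x-x'$. Each $C^k$ norm of these functions is controlled, in a Lipschitz way, by finitely many derivatives of $h$. The same then holds for each symbol seminorm of $V$, which gives the first and third bounds. For the second, let $\chi(z)$ equal $1$ on $I$ and vanish near the poles. The commutator $[V,\chi e^{i\vartheta}]$ has order $-1$, and $\|\psi\|_{H^{-1}}\le C\|\psi\|/m$ on sector $m$.

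(b) Put $d=m^{-1/2}$. The sector $m$ part of the Newtonian kernel is harmonic in each variable where $z\ne z'$. By \eqref{eq:G} and interior estimates, each of its derivatives is $O(m^Ce^{-cmd})$ where $|z-z'|\ge d/10$. So $S$ and $K^*$, placed between smooth cutoffs whose supports are $d/10$ apart, have norm $O(m^Ce^{-cmd})$ between any two Sobolev spaces of sector $m$.

Now insert $1=\chi+(1-\chi)$ between $S$ and $K^*$ in \eqref{eq:H}, where $\chi=1$ within distance $d/3$ of $X$ and $\chi=0$ beyond distance $2d/3$. The operators $P$ and $\Lambda$ are local, and the terms with $R$ are $O(e^{-cm})$. In the first assertion, each of the two remaining terms has a factor with separated cutoffs. In the second, the terms with $\chi$ are the same for $h$ and $\tilde h$, and those with $1-\chi$ have such a factor.

(c) Cut the range of $z$ into intervals of length $d$ and write $V_m$ as a block matrix. By (b), the blocks off the three central diagonals contribute $O(m\,e^{Cm^{1/4}-m^{1/3}})$. Conjugation changes each of the other blocks by $O(d\,m^{1/4})$ in norm, and a block tridiagonal matrix has norm at most three times the largest norm of its blocks.

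(d) Let $v$ be the principal symbol of $V$. For $u\in C_c^\infty(-L,L)$ we have $V_mu=v(x,d\vartheta)u+O(1/m)$ in $L^2$. To compute $v$ at a point $x$ of the cylinder, take $u=1$ near $x$. There $P_mu=0$ and $\Lambda u=1+m^2$. On the infinite unit cylinder, the kernel of $K^*$ integrated in $z'$ is the constant $1/4\pi$, so $K^*e^{im\vartheta}=0$. Parts of a surface away from $x$ contribute $O(m^{-\infty})$ near $x$. Hence $H_mu=O(m^{-\infty})$ near $x$, and $v(x,d\vartheta)=0$. The first assertion follows by density.

If $\E_m[u_m]\le1$ and $m\to\infty$, then by \eqref{eq:E} and the $H^1(I)$ bound a subsequence converges in $L^2$ to a function supported in $[-L,L]$. Along it $(V_mu_m,u_m)\to0$. This proves the second assertion.
\end{proof}

\subsection{Non-resonance of the reference body}

The first half of the next proof is the Rellich argument of Goffeng, Helsing and Sundqvist \cite[Theorem 1.3]{GHS}. We repeat it because we need strict positivity.

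\begin{prop}\label{prop:base}
For $h=0$, the operator $N:L^2(\Gamma)\to H^1(\Gamma)$ is invertible on every sector.
\end{prop}

\begin{proof}
It suffices to exclude smooth null vectors. Let $K^*\varphi=\lambda\varphi$ with $\varphi\neq0$ smooth and real, and put $u=S\varphi$. The vector field $Y=\nabla(\varrho^2+\Theta)$ is a positive multiple of $\nu$ on $\Gamma$. Off $\Gamma$,
\[
\nabla\cdot\big(Y|\nabla u|^2-2(Y\cdot\nabla u)\nabla u\big)=M\nabla u\cdot\nabla u,\qquad M=\operatorname{diag}(\Theta'',\Theta'',4-\Theta'').
\]
Integrating over both sides of $\Gamma$ and using the jump relations gives
\[
\int_{\R^3}M\nabla u\cdot\nabla u\,dx=2\lambda\int_\Gamma|Y|\varphi^2\,dA .
\]
We have $M\ge0$ everywhere and $M>0$ for $|z|>L$. By unique continuation the left side is positive, so $\lambda>0$. This settles (II).

The operator $K^*$ is compact and self-adjoint for the inner product $\int\varphi\,\overline{S\tilde\varphi}\,dA$, and its eigenfunctions with $\lambda\ne0$ are smooth. Thus $K^*\ge0$. Equivalently, for any Dirichlet data on $\Gamma$, the interior harmonic extension has no more energy than the exterior one.

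In (I), let $N\varphi=0$ and $u=U\varphi$, and write $\mathfrak q(u,v)=\int\epsilon\nabla u\cdot\nabla\bar v$. Let $w$ equal $u$ outside $B_{r_e}$ and be its harmonic extension inside, and let $v=u-w$. By \eqref{eq:N}, $0=\operatorname{Re}\mathfrak q(u,w-v)=\mathfrak q(w,w)-\mathfrak q(v,v)$. Since $v$ is harmonic in $\Sigma$ and vanishes outside $B_{r_e}$, the previous paragraph and Dirichlet's principle give $\mathfrak q(v,v)\le0$. Spherical harmonics show that $w$ has strictly more energy outside $B_{r_e}$ than inside unless $w=0$. So $\mathfrak q(w,w)>0$ unless $w=0$. Hence $u=0$ outside $B_{r_e}$. By the transmission conditions and unique continuation $u\equiv0$, and so $\varphi=0$.
\end{proof}

\section{Construction of a resonant interface}

For large integers $j$ put
\[
z_j=L+\frac1j,\quad \ell_j=\frac1{4j^2},\quad \lambda_j=j^{-4},\quad w_j=j^{-7},\quad b_j=\kappa(1/j)=j^8e^{-2\sqrt j},\quad m_j=\lfloor e^{\sqrt j}\rfloor .
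\]
The \emph{cells} $I_j=(z_j-\ell_j,z_j+\ell_j)$ are disjoint. The $m_j$ increase strictly, $m_{j+1}/m_j\to1$, and $m_j^2b_j\lambda_j^2\to1$.

Fix an even $\theta\in C_c^\infty(-1,1)$ with $\theta\ge0$ and $\int\theta=1$, and write $\theta_a=a^{-1}\theta(\cdot/a)$. Let $k_j\in C_c^\infty(-\ell_j,\ell_j)$ solve $k_j''=\theta_{w_j}-\theta_{\ell_j}$. It exists because the right side is even with mean zero, and $|k_j|\le C\ell_j$. Fix a nonzero $\zeta\in C_c^\infty(1,2)$ with $\zeta\ge0$. Let $e_\infty(t)$ be the bottom of the spectrum of the form
\begin{equation}\label{eq:model}
\int_\R\big(|v'|^2+(1-t\zeta'')|v|^2\big)\,dy-2|v(0)|^2 .
\end{equation}
At $t=0$ it is the simple isolated eigenvalue $0$, with eigenfunction $e^{-|y|}$. Hence $e_\infty'(0)=-4\int\zeta e^{-2y}dy<0$. Fix $t_0>0$ with $t_0|\zeta''|\le1/8$ and $e_\infty(t_0)<0<e_\infty(-t_0)$.

For $\sigma_j\in[1,1+1/j]$ and $|t_j|\le t_0$, the $j$th dent is
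\begin{equation}\label{eq:dent}
h_j(z)=2\sigma_jb_j\lambda_j\,k_j(z-z_j)+t_jb_j\lambda_j^2\,\zeta\Big(\frac{z-z_j}{\lambda_j}\Big).
\end{equation}
Every $C^k$ norm of $h_j$ is $O(j^{C_k}e^{-2\sqrt j})$. We use either $h=\sum_{j\ge j_0}h_j$ or a single $h_j$ with $j\ge j_0$. These profiles form a bounded family as in Section~2, and they tend to $0$ in $C^\infty$ as $j_0\to\infty$. The constants below do not depend on $j_0$, which we increase finitely many times.

On $I_j$ we have $\kappa(z-L)=b_j(1+o(1))$, $1-g_0\ge cb_j\ell_j^2$ and $|h_j|\le Cb_j\lambda_j\ell_j$. So $g\le1$ everywhere. Off the cells $Q=Q_0$. On $I_j$, uniformly as $j\to\infty$,
\begin{equation}\label{eq:Q}
Q_0=b_j(1+o(1)),\qquad
Q=b_j\Big(1-t_j\zeta''\big(\tfrac{z-z_j}{\lambda_j}\big)+o(1)\Big)-(2+o(1))\,b_j\lambda_j\,\theta_{w_j}(z-z_j).
\end{equation}
Thus $Q$ has a narrow \emph{well} at $|z-z_j|\le w_j$. We use $\sigma_j$ to avoid accidental resonances in the sectors $m\gg m_j$, which hardly feel $t_j$. We then use $t_j$ to tune sector $m_j$.

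Let $\Lc_{j,m}(\sigma_j,t_j)$ be the operator $-\partial_z^2+m^2Q+\one_{I_j}V_m\one_{I_j}$ on $L^2(I_j)$ with Dirichlet conditions, formed with $h=h_j$ alone.

\subsection{Localization}

Let $J_m$ be the set of indices $j$ of dents present in $h$ such that $m_j\le2m$. For $j\in J_m$ we have $j\le C(\log m)^2$. Put $d_{j,m}=\ell_j/2$ if $m<jm_j$, and $d_{j,m}=\lambda_j/2$ if $m\ge jm_j$. Let $\chi_j$ be a cutoff on the scale $d_{j,m}$, equal to $1$ for $|z-z_j|\le\frac65d_{j,m}$ and to $0$ for $|z-z_j|\ge\frac85d_{j,m}$. The second part of the next lemma is an estimate of Agmon type \cite{Ag}.

\begin{lemma}\label{lem:loc}
There is $m_0$ such that the following hold for all large $j_0$.
\begin{enumerate}
\item[(a)] If $m\ge m_0$ and $u$ vanishes on the wells with $j\in J_m$, then $(H_mu,u)\ge\frac14\E_m[u]$.
\item[(b)] Let $J_m\ne\emptyset$, and let $\psi$ be a normalized eigenfunction of $H_m$ or of $\Lc_{j,m}$ whose eigenvalue satisfies $|\mu|\le1/m$. Outside the intervals $|z-z_j|\le d_{j,m}$, $j\in J_m$, both $\psi$ and $\one_I\psi'$ are $O(m^{-\infty})$ in $L^2$.
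\item[(c)] For such $\psi$ and $j\in J_m$, we have $\|(A-\mu)\chi_j\psi\|=O(m^{-\infty})$. Here $A$ is $H_m$ or $\Lc_{j,m}$, formed with any of our profiles that agrees with the given one on $|z-z_j|\le2d_{j,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Off the wells, $Q\ge(\frac78-o(1))Q_0$. Consider a dent with $j\notin J_m$, so that $m<m_j/2$. Since $\ell_j/\lambda_j\to\infty$, for $z$ in its well we have
\[
|u(z)|^2\le(1+o(1))\int_{I_j}\Big(\lambda_j|u'|^2+\frac{|u|^2}{4\lambda_j}\Big).
\]
As $m^2b_j\lambda_j^2\le\frac14$, the last term of \eqref{eq:Q} removes at most $(\frac12+o(1))\int_{I_j}(|u'|^2+m^2Q_0|u|^2)$ from the form. Hence $(P_mu,u)\ge\frac13\E_m[u]$. Now apply Proposition~\ref{prop:V}(d).

(b) Let $\Phi=0$ where $|z-z_j|\le d_{j,m}/2$ for some $j\in J_m$, let $\Phi=(\log m)^{3/2}$ outside the stated intervals, and interpolate linearly. Then $|\Phi'|\le m^{1/4}$. Also
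\begin{equation}\label{eq:slope}
\Phi'^2\le o(1)\,m^2Q_0\qquad\text{as }j_0\to\infty .
\end{equation}
Indeed, if $m<jm_j$, then $d_{j,m}m\sqrt{b_j}\ge cj^2$ and $\log m\le2\sqrt j$. If $m\ge jm_j$, then $d_{j,m}m\sqrt{b_j}\ge cm/m_j$ and $\log m\le C(m/m_j)^{1/2}$.

Put $\chi=e^\Phi-1$ and test the eigenvalue equation with $\chi^2\psi$. By (a),
\[
\tfrac14\E_m[\chi\psi]\le|\mu|\|\chi\psi\|^2+\int\chi'^2|\psi|^2+\|[\chi,V_m]\psi\|\,\|\chi\psi\| .
\]
Here $\chi'^2\le2\Phi'^2(\chi^2+1)$. Proposition~\ref{prop:V}(c) gives $\|[\chi,V_m]\psi\|\le Cm^{-1/4}(\|\chi\psi\|+1)$. By \eqref{eq:E} and \eqref{eq:slope}, the right side is at most $\frac18\E_m[\chi\psi]+m$. So $\E_m[\chi\psi]\le8m$. Outside the intervals, $\chi$ is a constant that grows faster than any power of $m$, and (b) follows.

(c) The commutator $[\partial_z^2,\chi_j]\psi$ is $O(m^{-\infty})$ by (b). The same holds for
\[
[V_m,\chi_j]\psi=(1-\chi_j)V_m\chi_j\psi-\chi_jV_m(1-\chi_j)\psi
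\]
by (b) and Proposition~\ref{prop:V}(b), because $d_{j,m}$ is at least a negative power of $\log m$. Changing the profile in the stated way leaves $Q$ unchanged on $\supp\chi_j$. By Proposition~\ref{prop:V}(b) it changes $V_m\chi_j\psi$ by $O(m^{-\infty})$.
\end{proof}

\subsection{Tuning the eigenvalues}

\begin{lemma}\label{lem:cell}
For every large $j$ there are $\sigma_j$ and a closed interval $\mathcal T_j\subset[-t_0,t_0]$ with the following properties for $t\in\mathcal T_j$. If $m\ge m_j/2$ and $m\ne m_j$, then $\Lc_{j,m}(\sigma_j,t)$ has no spectrum in $[-m^{-4},m^{-4}]$. If $m=m_j$, it has exactly one eigenvalue $e_j(t)$ there. This eigenvalue is simple, $|e_j(t)|\le m_j^{-6}$, and $e_j$ takes the values $m_j^{-6}$ and $-m_j^{-6}$ at the two ends of $\mathcal T_j$.
\end{lemma}

\begin{proof}
We repeatedly use that $-\partial_z^2\ge cj^4$ on $H_0^1(I_j)$.

\emph{Sectors $m\ge jm_j$.} First let $t=0$. On $I_j$,
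\[
\sigma\partial_\sigma Q=Q+(g_0''-h_jQ)/g\le Q,
\]
since $-g_0''=b_j(1+o(1))$ and $|h_jQ|\le Cj^3b_j^2$. So $Q/\sigma$ is nonincreasing in $\sigma$. By Proposition~\ref{prop:V}(a), for $\sigma<\sigma'$,
\[
\frac{\Lc_{j,m}(\sigma',0)}{\sigma'}\le\frac{\Lc_{j,m}(\sigma,0)}{\sigma}-(\sigma'-\sigma).
\]
By the min--max principle, each eigenvalue of $\Lc_{j,m}/\sigma$ decreases at least at unit speed. As $|Q|\le1$ on $I_j$, only the first $Cm$ eigenvalues can ever be below $1$. So the set of $\sigma$ for which $\Lc_{j,m}(\sigma,0)$ has spectrum in $[-2m^{-4},2m^{-4}]$ has measure at most $Cm^{-3}$. The sum of these measures over $m\ge jm_j$ is less than $1/j$. Choose $\sigma_j\in[1,1+1/j]$ outside all these sets.

The profile does not depend on $t$ for $|z-z_j|\le\lambda_j=2d_{j,m}$. By Lemma~\ref{lem:loc}(b),(c), an eigenvalue of $\Lc_{j,m}(\sigma_j,t)$ in $[-m^{-4},m^{-4}]$ would lie within $O(m^{-\infty})$ of the spectrum of $\Lc_{j,m}(\sigma_j,0)$. This is impossible.

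\emph{Sectors $m_j/2\le m<jm_j$.} If $u(z_j)=0$, the well removes at most
\[
3m^2b_j\lambda_jw_j\|u'\|^2\le\frac3j\|u'\|^2
\]
from the form. So the second eigenvalue of $\Lc_{j,m}$ is at least $1$. Let $e(m,t)$ be the first.

In the variable $y=(z-z_j)/\lambda_j$, by \eqref{eq:Q}, the form of $\lambda_j^2\Lc_{j,m_j}$ differs from \eqref{eq:model} by $o(1)\|v\|_{H^1}^2$. The rescaled cells exhaust $\R$. Hence $\lambda_j^2e(m_j,t)\to e_\infty(t)$, and so $e(m_j,-t_0)>1$ and $e(m_j,t_0)<-1$ for large $j$. By continuity there is an interval $\mathcal T_j$ on which $e_j=e(m_j,\cdot)$ has the stated properties.

Finally, Proposition~\ref{prop:V}(a) gives
\[
\frac{\Lc_{j,m+1}}{(m+1)^2}\le\frac{\Lc_{j,m}}{m^2}-\frac1{m^3}.
\]
For $t\in\mathcal T_j$ and $m\ne m_j$ it follows that $|e(m,t)|\ge m^2/(2m_j^3)>m^{-4}$.
\end{proof}

Set $\mu_m=r_*^{-2|m|}$.

\begin{theorem}\label{thm:design}
For every large $j_0$ there are $t_j\in\mathcal T_j$ such that the body $\B$ given by $h=\sum_{j\ge j_0}h_j$ has the following properties.
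\begin{enumerate}
\item[(a)] On every sector $m\in\mathbb Z$, the operator $N$ is invertible and $\|N^{-1}\|_{H^1\to L^2}\le C(1+m^2)/\mu_m$.
\item[(b)] For $m=m_j$, $j\ge j_0$, the number $\mu_m$ is an eigenvalue of $H_m$. Its normalized eigenfunction $\psi_j$ is $O(m^{-\infty})$ in $L^2$ outside $|z-z_j|\le\ell_j/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t=(t_j)\in\prod_{j\ge j_0}\mathcal T_j$ be arbitrary. For $m<m_0$, Proposition~\ref{prop:base} and the continuity of $N$ in $h$ show that $N$ has a uniformly bounded inverse once $j_0$ is large. For $m_0\le m<m_{j_0}/2$, Lemma~\ref{lem:loc}(a) gives $H_m\ge c$.

Let $m\ge m_{j_0}/2$, and let $\psi$ be a normalized eigenfunction of $H_m$ with eigenvalue $|\mu|\le m^{-5}$. By Lemma~\ref{lem:loc},
\[
\psi=\sum_{j\in J_m}\chi_j\psi+O(m^{-\infty}),\qquad (\Lc_{j,m}-\mu)\chi_j\psi=O(m^{-\infty}).
\]
Lemma~\ref{lem:cell} forces $\chi_j\psi=O(m^{-\infty})$ unless $m=m_j$. So $m=m_j$ for some $j$. Moreover, $\psi$ is within $O(m^{-\infty})$ of a multiple of the ground state of $\Lc_{j,m}$, and $\mu=e_j(t_j)+O(m^{-\infty})$. Two orthonormal eigenfunctions cannot both have this form. Conversely, Lemma~\ref{lem:loc}(c), applied to that ground state, shows that such an eigenvalue exists.

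Thus $H_m$ has no spectrum in $[-m^{-5},m^{-5}]$, except for one simple eigenvalue
\[
\hat e_j(t)=e_j(t_j)+O(m_j^{-\infty})\qquad\text{when }m=m_j .
\]
By \eqref{eq:P} and Proposition~\ref{prop:V}(a), $\hat e_j$ is continuous in the product topology. Since $\mu_{m_j}=o(m_j^{-6})$, the function $\hat e_j-\mu_{m_j}$ has opposite signs on the two faces where $t_j$ is an endpoint of $\mathcal T_j$.

The Poincar\'e--Miranda theorem \cite{Mi} says that $n$ continuous functions on an $n$-dimensional box, the $j$th of which has opposite signs on the $j$th pair of faces, have a common zero. Freeze $t_j$ for $j>n$ and solve $\hat e_j(t)=\mu_{m_j}$ for $j_0\le j\le n$. By compactness of $\prod\mathcal T_j$, these solutions have a limit point as $n\to\infty$, and it solves all the equations. This proves (b).

For this $t$ we have $\|H_m^{-1}\|\le C/\mu_m$ for all $m\ge m_0$. By \eqref{eq:H}, $N$ is injective on these sectors, and hence invertible. If $\varphi=\Lambda\psi$, then $\|H_m\psi\|\le C\|N\varphi\|_{H^1}$. Now \eqref{eq:ell} gives (a).
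\end{proof}

\subsection{The resonant modes along the cylinder}

The mode $\psi_j$ is concentrated in the cell $I_j$, but a dipole interacts with its tail on the cylinder. We need to know that this tail has no zeros there and is not exponentially small.

\begin{lemma}\label{lem:tail}
Let $0<L'<L$ and $m=m_j$. As $j\to\infty$,
\[
|\psi_j(0)|\ge e^{-Cm^{1/5}},\qquad \frac{\psi_j(z)}{\psi_j(0)}\to1+\frac zL\quad\text{in }C^1[-L',L'] .
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_j$ and $\tau=m^{1/5}$. On $I$,
\begin{equation}\label{eq:ode}
\psi''=(m^2Q+V_m-\mu_m)\psi,
\end{equation}
and $m^2|Q|\le Cj^{11}=o(\tau^2)$ on $[-L,z_j+\ell_j]$.

\emph{A lower bound.} For $u\in C_c^\infty(\R)$ we have the Carleman inequality
\[
\tau^2\|e^{-\tau z}u\|\le\|e^{-\tau z}u''\|,
\]
because $|i\xi+\tau|^2\ge\tau^2$. Let $I'=(-L/2,0)$. Take $u=\chi\psi$, where $\chi$ rises from $0$ to $1$ on a fixed compact subinterval of $I'$, and falls back to $0$ on $[z_j+\frac34\ell_j,z_j+\ell_j]$. On that subinterval, \eqref{eq:ode} and Proposition~\ref{prop:V}(b) bound the $H^2$ norm of $\psi$ by $C\|\psi\|_{L^2(I')}+Ce^{-m^{1/3}}$. We estimate $e^{-\tau z}\chi V_m\psi$ by Proposition~\ref{prop:V}(b),(c), and the terms at the right end by \eqref{eq:ell}. This gives
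\[
\tau^2\|e^{-\tau z}u\|\le Cj^{11}\|e^{-\tau z}u\|+e^{C\tau}\big(\|\psi\|_{L^2(I')}+e^{-m^{1/3}}\big)+m^Ce^{-\tau(z_j+3\ell_j/4)} .
\]
By Theorem~\ref{thm:design}(b), $\|e^{-\tau z}u\|\ge\frac12e^{-\tau(z_j+\ell_j/2)}$. Since $\tau\ell_j/\log m\to\infty$, the first and last terms on the right can be absorbed. Therefore
\begin{equation}\label{eq:low}
\|\psi\|_{L^2(I')}\ge e^{-C\tau}.
\end{equation}

\emph{The limiting profile.} Fix $L'<L''<L$ and let $n(s)=\|\psi\one_{\{z<s\}}\|$. On $[L'',L]$ we have $e^{-C\tau}\le n\le1$. This interval contains $cm^{1/4}$ consecutive steps of length $m^{-1/4}$, and $n$ cannot double at each of them. So there is $s_j\in[L'',L]$ with $n(s_j+m^{-1/4})\le2n(s_j)$.

Put $\tilde\psi=\psi/n(s_j)$. By Proposition~\ref{prop:V}(b) and \eqref{eq:low}, $V_m\tilde\psi$ is bounded in $L^2(\{z<s_j\})$. By \eqref{eq:ode}, $\tilde\psi$ is bounded in $H^2(-L,s_j)$. Test the eigenvalue equation with $\chi^2\tilde\psi$, where now $\chi=1$ for $z\le-L/2$ and $\chi=0$ for $z\ge0$. This gives $\E_m[\chi\tilde\psi]\le C$. By \eqref{eq:E} and the resulting $H^1$ bound near $-L$, we have $\tilde\psi\to0$ in $L^2(\{z<-L\})$ and $\tilde\psi(-L)\to0$.

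Along a subsequence, $s_j\to s_\infty\ge L''$ and $\tilde\psi\to\psi_\infty$ in $C^1_{\rm loc}[-L,s_\infty)$. The limit satisfies $\psi_\infty(-L)=0$ and $\|\psi_\infty\|_{L^2(-L,s_\infty)}=1$. For $u\in C_c^\infty(-L,s_\infty)$, Proposition~\ref{prop:V}(b),(d) give
\[
(V_m\tilde\psi,u)=(\tilde\psi\one_{\{z<s_j\}},V_mu)+o(1)\to0 .
\]
Thus $\psi_\infty''=0$, and $\psi_\infty=c_\infty(z+L)$ with $|c_\infty|$ bounded below. Every subsequence has a further subsequence of this kind, so both assertions follow.
\end{proof}

\section{CALR in three dimensions}

From now on $\B$ is the body of Theorem~\ref{thm:design}, the configuration is (I) or (II), and $D$ is either of the two sets allowed in \eqref{eq:eps}. We state the theorems for general $r_i$. In this section $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\dot H^1$.

\subsection{Boundedness of the far field and non-resonance}

\begin{theorem}\label{thm:bounded}
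Let $f$ be any source, and put $\tilde r=r_*r_c/r_i$.
\begin{enumerate}
\item[(a)] If $r_0>\max\{r_e,\tilde r^2/r_e\}$ and $\supp f\subset B_{r_0}$, then $\sup_{0<\eta\le1}\sup_{|x|\ge r_0}|u_\eta(x)|<\infty$.
\item[(b)] If $\supp f\subset\{\varrho>r_*\}\cup\{|x|>\tilde r\}$, then $E_\eta=O(\eta^s)$ for some $s>0$. In particular, ALR does not occur.
\end{enumerate}
\end{theorem}

\begin{proof}
Define the self-adjoint contraction $T$ on $\dot H^1$ by $(Tu,v)=\int\epsilon\nabla u\cdot\nabla\bar v$. Let $F\in\dot H^1$ solve $\Delta F=f$. Equation \eqref{eq:pde} reads $T_\eta u_\eta=F$, where $T_\eta=T+i\eta$ if $D=\R^3$, and $T_\eta=(1-i\eta/2)T+i\eta/2$ otherwise. By the spectral theorem,
\begin{equation}\label{eq:res}
\|T_\eta^{-1}\|\le C/\eta,\qquad \|T_\eta^{-1}T\|\le C .
\end{equation}

In (II) let $\tilde F=F$. In (I) let $\tilde F$ be the lossless field of $f$ for the ball with no core. If $F=\sum\beta_k^l|x|^kY_k^l$ near $\overline B_{r_e}$, this field is $(1+2x\cdot\nabla)F$ in $B_{r_e}$ and $F+\sum2k\beta_k^lr_e^{2k+1}|x|^{-k-1}Y_k^l$ outside. In both cases $\nabla\cdot(\epsilon\nabla\tilde F)=f\mp2(\partial_\nu\tilde F)\delta_\Gamma$. With \eqref{eq:N}, and with a subscript $m$ for the component in sector $m$, we obtain
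\[
F=T\tilde F+\Psi,\qquad \Psi=\mp2S(\partial_\nu\tilde F),\qquad \Psi_m=TU N^{-1}\partial_\nu\tilde F_m .
\]

Let $\omega_f<1$ be the maximum of $\omega$ on $\overline\B\times\supp f$, and let $\omega'>\omega_f$. A radial mollification of $f$ at a small scale does not change $F$ near $\overline\Omega$. So \eqref{eq:G} and interior estimates give $\|\partial_\nu\tilde F_m\|_{H^1(\Gamma)}\le C\omega'^{|m|}$. By Theorem~\ref{thm:design}(a) and \eqref{eq:res},
\begin{equation}\label{eq:Psi}
\|\Psi_m\|\le C\omega'^{|m|},\qquad \|T_\eta^{-1}\Psi_m\|\le\frac{C(1+m^2)\,\omega'^{|m|}}{\eta+\mu_m}.
\end{equation}
The sectors are orthogonal, and $\eta/(\eta+\mu)^2\le\eta^s\mu^{-1-s}$ for $|s|\le1$. Hence
\begin{equation}\label{eq:upper}
E_\eta\le C\eta+\eta\sum_m\|T_\eta^{-1}\Psi_m\|^2\le C_s\eta^s\qquad\text{whenever }|s|\le1\text{ and }\omega_fr_*^{1+s}<1 .
\end{equation}
In case (b) we have $\omega_f<1/r_*$ by \eqref{eq:omega}, since $\B\subset\{\varrho\le1\}\cap B_{r_c}$. So some $s>0$ is allowed.

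For (a), let $|x|=r_0$, and let $\Xi_x$ be a smooth radial function of integral one centred at $x$, with a small fixed support radius. Let $F^x=T\tilde F^x+\Psi^x$ be the decomposition for the source $\Xi_x$. By the mean value property,
\[
-u_\eta(x)=(T_\eta^{-1}F,F^x)=(T_\eta^{-1}TF,\tilde F^x)+(T_\eta^{-1}T\tilde F,\Psi^x)+\sum_m(T_\eta^{-1}\Psi_m,\Psi^x_m).
\]
The first two terms are bounded by \eqref{eq:res}. By \eqref{eq:omega}, $\omega_f\le r_c/r_e$ and $\omega_{\Xi_x}\le r_c/r_0$, the latter once the support is small. Thus $\omega_f\,\omega_{\Xi_x}r_*^2<1$, and \eqref{eq:Psi} bounds the series uniformly in $\eta$ and $x$. The maximum principle extends the bound to $|x|\ge r_0$.
\end{proof}

\subsection{Resonance and critical radius}

A \emph{dipole} at $y\notin\overline\Omega$ is a source $f=a\cdot\nabla\Xi_y$ with $a\in\R^3\setminus\{0\}$, where the radial function $\Xi_y$ is supported outside $\overline\Omega$. Outside its support it has the same potential as the point dipole $a\cdot\nabla\delta_y$. The smoothing only serves to keep $E_\eta$ finite when $D=\R^3$.

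\begin{theorem}\label{thm:calr}
Let $f$ be a dipole with any moment $a\ne0$ at a point $y\notin\overline\Omega$ with $|y_3|<L$ and $q:=\varrho(y)<r_*$. Then CALR occurs, and
\[
\lim_{\eta\to+0}\frac{\log E_\eta}{\log(1/\eta)}=\alpha=\frac{\log(r_*/q)}{\log(r_*/r_i)}>0 .
\]
\end{theorem}

\begin{proof}
The estimate \eqref{eq:Psi} depends only on $F$ near $\overline\Omega$, so for a dipole we may compute $\omega_f$ with $\supp f$ replaced by $\{y\}$. Then $\omega_f\le1/q$. Here $q>1$, and \eqref{eq:upper} gives $E_\eta\le\eta^{-\alpha+o(1)}$. In view of Theorem~\ref{thm:bounded}(a), it remains to prove the matching lower bound. Let $m=m_j$, $\varphi_j=\Lambda\psi_j$ and $U_j=U\varphi_j$.

\emph{Step 1: testing against the mode.} As in the dual principle of \cite{KLSW}, we test the equation with an almost lossless plasmon. By \eqref{eq:ell}, $\|\varphi_j\|_{L^2(\Gamma)}\le Cm^2$, so $\|U_j\|\le Cm^2$. For large $m$, the operator $S+R$ has a uniformly bounded inverse $H^1\to L^2$ on sector $m$. So \eqref{eq:H} gives $\|N\varphi_j\|_{L^2(\Gamma)}\le C\mu_m$. By \eqref{eq:pde} and \eqref{eq:N},
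\[
\langle f,\overline{U_j}\rangle=\pm2\int_\Gamma u_\eta\,\overline{N\varphi_j}\,dA-i\eta\int_D\nabla u_\eta\cdot\nabla\overline{U_j}\,dx .
\]
The function $N\varphi_j$ has mean zero. The trace and Poincar\'e inequalities in $\Omega\setminus\overline\Sigma$ therefore bound the right side by $Cm^2(\mu_m+\eta)\|\nabla u_\eta\|_{L^2(D)}$. Hence, for every source,
\begin{equation}\label{eq:lower}
E_\eta\ge\frac{c\,\eta\,|\langle f,\overline{U_j}\rangle|^2}{m^4(\mu_m+\eta)^2}.
\end{equation}

\emph{Step 2: the coupling to a dipole.} For our dipole, $|\langle f,\overline{U_j}\rangle|=|a\cdot\nabla U_j(y)|$. We claim that
\begin{equation}\label{eq:couple}
|a\cdot\nabla U_j(y)|\ge e^{-Cm^{1/5}}q^{-m}.
\end{equation}
Let $Z=\varrho^{-m}e^{im\vartheta}=(x_1-ix_2)^{-m}$, which is harmonic near $y$. Say that harmonic functions $v=v_j$ have \emph{amplitude} $A=A_j\neq0$ if $v=A(Z+o(q^{-m}))$ uniformly on a ball of radius $c/m$ about $y$. Cauchy's estimates, on a smaller ball, then give three rules:
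\begin{itemize}
\item $\partial_z^kv=o(m^k|A|q^{-m})$ for $k\ge1$;
\item $(a_1\partial_1+a_2\partial_2)v$ has amplitude $-mA(a_1-ia_2)/(y_1-iy_2)$ if $(a_1,a_2)\ne0$;
\item $(3+2x\cdot\nabla)v$ has amplitude $-2mA$.
\end{itemize}

Take $\chi\in C_c^\infty(-L,L)$ equal to $1$ near $y_3$, and put
\[
W=S(\chi\psi_j)=e^{im\vartheta}\int G_m\big(x,(1,\vartheta',z')\big)\,(\chi\psi_j)(z')\,dz' .
\]
The kernel is nonnegative and depends on $z,z'$ only through $z-z'$. Its integral over $z'\in\R$ is $\varrho^{-m}/(2m)$, the planar single layer potential of $e^{im\vartheta}$ on the unit circle. By \eqref{eq:G} and \eqref{eq:omega}, the part $|z-z'|>d$ of this integral is smaller by a factor $O(e^{-c_dm})$, for each $d>0$. So the normalized kernel is an approximate identity. By Lemma~\ref{lem:tail}, $W$ and $\partial_zW=S((\chi\psi_j)')$ have amplitudes
\[
\frac{\psi_j(0)}{2m}\Big(1+\frac{y_3}L\Big)\qquad\text{and}\qquad\frac{\psi_j(0)}{2mL}.
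\]

On the cylinder, $\Lambda=1+m^2-\partial_z^2$. Hence
\[
S\varphi_j=(1+m^2-\partial_z^2)W+S\Lambda\big((1-\chi)\psi_j\big).
\]
The last density vanishes for $z$ near $y_3$. By \eqref{eq:G} and the strict form of \eqref{eq:omega}, its potential and the derivatives of that potential are $O(e^{-cm}q^{-m})$ near $y$. This is negligible by Lemma~\ref{lem:tail}. So $S\varphi_j$ and $\partial_zS\varphi_j$ have $m^2$ times the two amplitudes above.

It follows that $a\cdot\nabla S\varphi_j$ has an amplitude of modulus at least $cm|\psi_j(0)|$. If $(a_1,a_2)\ne0$ the horizontal derivative dominates, and otherwise only $\partial_z$ occurs. This proves \eqref{eq:couple} in (II). In (I), \eqref{eq:Uout} gives $a\cdot\nabla U_j=(3+2x\cdot\nabla)(a\cdot\nabla S\varphi_j)$, and the third rule applies.

\emph{Step 3: the full limit.} Given a small $\eta$, choose $j$ with $\mu_{m_{j+1}}<\eta\le\mu_{m_j}$. Since $m_{j+1}/m_j\to1$, we have $\eta=r_*^{-2m}e^{o(m)}$. Then \eqref{eq:lower} and \eqref{eq:couple} give
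\[
E_\eta\ge e^{o(m)}(r_*/q)^{2m}=\eta^{-\alpha+o(1)} .
\]
This finishes the proof.
\end{proof}

\begin{corollary}
Let $f$ be a dipole as in Theorem~\ref{thm:calr}, and let $f_0$ be any source. Then CALR occurs for $f_0+sf$ for almost every $s\in\R$.
\end{corollary}

\begin{proof}
The set of $s$ with $|\langle f_0+sf,\overline{U_j}\rangle|<j^{-2}|\langle f,\overline{U_j}\rangle|$ has measure at most $2j^{-2}$. By the Borel--Cantelli lemma, almost every $s$ lies in only finitely many of these sets. For such $s$, Step~3 applies to $f_0+sf$, and Theorem~\ref{thm:bounded}(a) bounds the far field.
\end{proof}

\begin{remark}
In (I), take $r_*=\sqrt{r_e^3/r_i}$, with $L$ small and $r_c$ close to $r_i$. The core is then close to $B_{r_i}$. Equatorial dipoles are cloaked up to the radius $r_*$, no source resonates beyond $\tilde r\approx r_*$, and the field is bounded beyond $\tilde r^2/r_e\approx r_e^2/r_i$. So the planar critical radius of \cite{Ack13,KLSW} is recovered with the planar materials, up to an arbitrarily small error. In (II), the cloaking region contains $\{r_i<\varrho<r_*,\ |z|<L\}$ with all three parameters free. It can thus be made to contain any compact set that misses the axis.
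\end{remark}

\begin{remark}\label{rem:limits}
The resonance is sensitive to the shape. For the convex body $\B_0$, Proposition~\ref{prop:base} and Lemma~\ref{lem:loc}(a) give the bound of Theorem~\ref{thm:design}(a) with $1$ in place of $\mu_m$. Hence $E_\eta=O(\eta)$ for every source, although $\B$ can be taken as close to $\B_0$ in $C^\infty$ as we wish. Moreover, a dipole on the axis excites only the sectors $|m|\le1$, so our devices never cloak it. We do not know whether some non-axisymmetric device of the form \eqref{eq:eps} cloaks all dipoles in a full neighbourhood of itself, or whether real-analytic interfaces can produce CALR.
\end{remark}

\end{document}
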